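\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\HH}{H}
\newcommand{\V}{\mathfrak V}
\newcommand{\W}{\mathfrak W}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
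\newcommand{\cK}{\mathcal K}
\newcommand{\bB}{\mathbf B}
\newcommand{\Fr}{\mathtt{Fr}}
\newcommand{\VIC}{\mathtt{VIC}}

\title{Homological stability and finite relatively free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $F_n$ be the free group of rank $n$ in the variety generated by a finite group $G$. We prove that the groups $\Aut(F_n)$ satisfy homological stability with coefficients in $\F_p$ if and only if $G$ has a normal Sylow $p$-subgroup, and that they satisfy integral homological stability if and only if $G$ is nilpotent. This settles the homological stability problem for the Lawvere theories of all finitely generated varieties of groups.
\end{abstract}

\section{Introduction}

Symmetric groups, general linear groups, and automorphism groups of free groups all satisfy {\bf homological stability}. Each family consists of the automorphism groups of the free objects of an algebraic theory in the sense of Lawvere. For an arbitrary such theory, Bohmann--Szymik \cite{BS} identified the colimit of the homology of these automorphism groups in terms of algebraic K-theory. They pointed to homological stability for Lawvere theories as a natural problem, and left it aside. It is the problem of deciding when this colimit computes the homology of the individual groups.

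In this paper we solve the problem for the theory generated by an arbitrary finite group. The answer depends on the prime at which homology is taken.

\subsection{Relatively free groups}

\paragraph{Basic definitions.}
A {\bf variety} of groups is a class of groups defined by identities; see \cite{Ne}. A variety $\V$ has a free group $F_n(\V)$ of each rank $n$. Set $A_n(\V)=\Aut(F_n(\V))$. Extending automorphisms so that they fix a new generator gives a map $A_n(\V)\to A_{n+1}(\V)$. We call $\V$ {\bf stable over $k$} if for each $j$ the map
\[
\HH_j(A_n(\V);k)\longrightarrow \HH_j(A_{n+1}(\V);k)
\]
is an isomorphism for $n\gg0$. For a finite group $G$, let $\var(G)$ be the smallest variety containing $G$. Its free group of rank $n$ is the finite group of word maps $G^n\to G$.

\paragraph{Earlier work.}
Stability over $\Z$ holds for varieties of abelian groups, where the $A_n$ are general linear groups (van der Kallen \cite{vdK}), and for the variety of all groups (Hatcher \cite{Ha}, Hatcher--Vogtmann \cite{HV}). Szymik \cite{Sz} proved it for the variety of nilpotent groups of any given class. He climbs the lower central series, each step of which contributes a polynomial coefficient system for $\GL_n(\Z)$. Randal-Williams--Wahl \cite{RW} gave a general theorem that deduces integral stability from the connectivity of certain complexes.

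We know of no earlier result for $\var(G)$ with $G$ non-nilpotent. In that case $A_n$ is built from a number of linear and symmetric groups that grows exponentially with $n$, so the coefficient systems that arise are not polynomial.

\subsection{Main theorems}

\begin{maintheorem}\label{thm:A}
Let $G$ be a finite group and let $p$ be a prime. Then $\var(G)$ is stable over $\F_p$ if and only if $G$ has a normal Sylow $p$-subgroup.
\end{maintheorem}

In particular, $\var(G)$ is stable over $\F_p$ whenever $p$ does not divide $|G|$. Combining the primes gives the following.

\begin{maintheorem}\label{thm:B}
Let $G$ be a finite group. Then $\var(G)$ is stable over $\Z$ if and only if $G$ is nilpotent.
\end{maintheorem}

\begin{example}
Stability fails exactly at $p=2$ for the symmetric group of degree $3$, exactly at $p=3$ for the alternating group of degree $4$, and exactly at $p=2,3,5$ for the alternating group of degree $5$.
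\end{example}

\begin{remark}
Our proof uses Noetherianity, and it does not give an explicit stable range.
\end{remark}

\subsection{Outline and strategy}

Both directions of Theorem~\ref{thm:A} come from one observation. If $K\in\var(G)$, then a homomorphism $F_n\to K$ has $|K|$ extensions to $F_{n+1}$. On the part of the homology of $A_n$ that is attached to the quotient $K$, stabilization therefore behaves like multiplication by $|K|$. A simpler form of this phenomenon appears in the computation of the K-theory of Boolean algebras in \cite{BS}, where stabilization doubles a finite set.

After preliminaries in \S\ref{s:prelim}, we turn this observation into a criterion for stability in \S\ref{s:criterion}. We apply it to primes not dividing $|G|$ in \S\ref{s:coprime}, and to normal Sylow subgroups in \S\ref{s:sylow}. As in \cite{Sz}, both arguments proceed through a series of extensions. As in \cite{CEFN,PS1}, we carry finite generation through the resulting spectral sequences. In \S\ref{s:unstable} we prove the converse by exhibiting unstable Chern classes. The main work there is to construct elements of order $p$ on which these classes can be detected. Theorem~\ref{thm:B} is deduced in \S\ref{s:integral}.

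\section{Preliminaries}\label{s:prelim}

Fix a prime $p$ and set $k=\F_p$. Homology has coefficients in $k$ unless we say otherwise, and functors to vector spaces take finite-dimensional values. All varieties from now on are generated by a finite group. ``Free'' means free of finite rank in the variety at hand, and $*$ is the coproduct in that variety. We write $\Phi$ for the Frattini subgroup, $\W(F)$ for the verbal subgroup of $F$ defined by a variety $\W$, and $Z^1(F,S)$ for the derivations from $F$ to a module $S$. Standard facts about Frattini subgroups and primitive groups can be found in \cite[Chapter A]{DH}.

\subsection{Lifting automorphisms}

For $R\trianglelefteq F$, let $\Aut(F;R)$ be the group of automorphisms $\alpha$ of $F$ with $\alpha(g)R=gR$ for all $g$. We say that these automorphisms are {\bf trivial on $F/R$}.

\begin{lemma}\label{lem:lift}
Let $F$ be free.
\begin{enumerate}
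\item[(a)] For each group $K$, the group $\Aut(F)$ acts transitively on the set $\Epi(F,K)$ of epimorphisms.
\item[(b)] If $J,R\trianglelefteq F$, then every automorphism of $F/J$ that is trivial on $F/JR$ is induced by an element of $\Aut(F;R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Gasch\"utz's lemma \cite[Lemma 17.7.2]{FJ} says that a generating $n$-tuple of a quotient of an $n$-generated finite group lifts to a generating $n$-tuple. Since $F$ is finite, a generating tuple whose length is the rank of $F$ is a basis. This gives (a). For (b), extend the automorphism to $F/(J\cap R)=F/J\times_{F/JR}F/R$ by the identity on $F/R$, and apply (a).
\end{proof}

\begin{lemma}\label{lem:chief}
If $F$ is free in $\var(G)$, then each chief factor of $F$ has order at most $|G|$, and its centralizer has index at most $|G|$.
\end{lemma}

\begin{proof}
The kernels of the homomorphisms $y\colon F\to G$ intersect trivially. By the Jordan--H\"older theorem, each chief factor of $F$ is isomorphic as an $F$-group to a chief factor of some $y(F)$.
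\end{proof}

We will also use P.~Hall's theorem that an automorphism of a finite group $X$ that is trivial on $X/\Phi(X)$ has order dividing a power of $|\Phi(X)|$.

\paragraph{The category of free groups.}
Let $\Fr(\V)$ be the category of free groups in which a morphism $F\to F'$ is an embedding together with a free subgroup $E$ such that $F'=F*E$. Thus $\Hom(F_m,F_n)=A_n/A_{n-m}$. (For the trivial variety, we take this formula as the definition and keep one object of each rank.) A {\bf pair} $(F,R)$ consists of a free group and a normal subgroup. A morphism of pairs $(F,R)\to(F',R')$ is a morphism in $\Fr(\V)$ that takes $R$ into $R'$.

Let $\W\subset\V$ be a subvariety. By Lemma~\ref{lem:lift}, the maps $A_n(\V)\to A_n(\W)$ are surjective. Every morphism of $\Fr(\W)$ therefore lifts to $\Fr(\V)$, and two lifts with target $F'$ differ by an element of $\Aut(F';\W(F'))$. Consequently, a functor defined on the pairs with $R\supset\W(F)$ {\bf descends} to a functor on pairs in $\W$, provided that each $\Aut(F;\W(F))$ acts trivially on its values.

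\subsection{Known stability theorems}

We need the following results.
\begin{itemize}
\item The groups $\GL_n(\F_q)$ satisfy integral homological stability \cite{vdK}. If $q$ is a power of $p$, then $\widetilde{\HH}_j(\GL_n(\F_q);k)=0$ for $n\gg j$ \cite{Qu}.
\item For each group $\Gamma$, the wreath products $\Gamma\wr\mathfrak S_n$ satisfy homological stability \cite{HW}.
\end{itemize}
For a ring $\Lambda$, let $\VIC(\Lambda)$ be the category of free $\Lambda$-modules of finite rank in which a morphism is an injection together with a chosen retraction. A $\VIC(\Lambda)$-module is a functor from this category to vector spaces. The next theorem is due to Putman--Sam, in \cite{PS1} for commutative rings and in \cite{PS2} in general.

\begin{theorem}\label{thm:PS}
Let $\Lambda$ be a finite ring and let $M$ be a finitely generated $\VIC(\Lambda)$-module. Then every submodule of $M$ is finitely generated, and for each $j$ the map $\HH_j(\GL_n(\Lambda);M(\Lambda^n))\to\HH_j(\GL_{n+1}(\Lambda);M(\Lambda^{n+1}))$ is an isomorphism for $n\gg0$.
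\end{theorem}

\section{A criterion for stability}\label{s:criterion}

The goal of this section is Theorem~\ref{thm:criterion}. It treats coefficient systems that are assembled from the quotients of $F_n$ of bounded order.

\subsection{Tame modules}

Let $K\in\V$ be finite and let $M$ be a functor from $\Fr(\V)$ to vector spaces. Define
\[
\cH_j(K;M)=\bigoplus_n\HH_j\bigl(A_n;\,k[\Epi(F_n,K)]\otimes M(F_n)\bigr).
\]
By Lemma~\ref{lem:lift} and Shapiro's lemma, the $n^{\text{th}}$ summand is $\HH_j(\Aut(F_n;\ker x);M(F_n))$ for any $x\in\Epi(F_n,K)$. For $c\in K$, let $x*c\colon F_{n+1}\to K$ be the extension of $x$ that sends the new generator to $c$. The maps $x\mapsto x*c$ define an operator $T_c$ of degree one on $\cH_j(K;M)$. These operators commute, because the automorphism exchanging the last two generators of $F_{n+2}$ centralizes $A_n$ and fixes the morphism $F_n\to F_{n+2}$.

\begin{definition}
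A graded module over $k[T_c\mid c\in K]$ is {\bf tame} if it is finitely generated over $k[T_1]$ and each $T_c-T_1$ acts nilpotently.
\end{definition}

Tame modules are closed under submodules, quotients, and extensions. A first quadrant spectral sequence with tame terms thus has tame abutment. Tameness does not depend on any finite set of degrees, so we may always ignore free groups of small rank. On a tame module, $T_1$ is bijective in large degrees. Hence $\V$ is stable over $k$ if every $\cH_j(1;k)$ is tame.

\subsection{Local functors}

\begin{definition}
A functor $M$ from pairs to vector spaces is {\bf local} if there is some $b$ such that the following hold whenever $F$ has large rank.
\begin{enumerate}
\item[(L1)] There is a decomposition $M(F,1)=\bigoplus_Q M_Q$, indexed by the normal subgroups $Q$ of index at most $b$, such that for each $R$ the map $M(F,1)\to M(F,R)$ is surjective with kernel $\bigoplus_{Q\not\supset R}M_Q$.
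\item[(L2)] If $[F:R]\le b$, then $\Aut(F;R)$ acts trivially on $M(F,R)$, and $M$ inverts every morphism $(F,R)\to(F',R')$ that induces an isomorphism $F/R\to F'/R'$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $\W$ be generated by a finite group of order prime to $p$. Assume that $\cH_j(K;k)$ is tame for all $j$ and all finite $K\in\W$. If $M$ is a local functor on pairs in $\W$, then $\cH_j(K_0;M(-,1))$ is tame for all $j$ and all finite $K_0\in\W$.
\end{theorem}

\begin{proof}
For finite $K\in\W$, let $\cE_K$ be the functor $F\mapsto k[\Epi(F,K)]$ in which a morphism sends an epimorphism to the sum of all its extensions. We first treat these functors and then reduce to them.

\medskip\noindent
{\bf Step 1: $\cH_j(K_0;\cE_K)$ is tame.}
Filter $k[\Epi(F,K_0)]\otimes\cE_K(F)$ by the order of the image $J$ of the joint map $F\to K_0\times K$. Stabilization can only enlarge this image. The graded pieces contribute the modules $\cH_j(J;k)$, on which the operator attached to $c_0\in K_0$ acts as
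\[
\sum_{(c_0,c)\in J}T_{(c_0,c)}.
\]
This sum has $|J|/|K_0|$ terms, a number prime to $p$. Modulo nilpotent operators it is therefore a nonzero multiple of $T_1$ that does not depend on $c_0$. The claim follows.

\medskip\noindent
{\bf Step 2: a filtration of $M$.}
Let $M^m(F)\subset M(F,1)$ be the intersection of the kernels of the maps to $M(F,R)$ with $[F:R]<m$. This is a subfunctor. Indeed, the map $M(F,1)\to M(F',R')$ factors through $M(F,R'\cap F)$, and $[F:R'\cap F]\le[F':R']$. By (L1), we have $M^{b+1}=0$ and
\[
M^m(F)/M^{m+1}(F)=\bigoplus_{[F:R]=m}M^\circ(F,R),\qquad
M^\circ(F,R)=\bigcap_{R_1\supsetneq R}\ker\bigl(M(F,R)\to M(F,R_1)\bigr).
\]
For a morphism $F\to F'$, the component from $M^\circ(F,R)$ to $M^\circ(F',R')$ vanishes unless $R=R'\cap F$. In that case it is an isomorphism, by (L2).

\medskip\noindent
{\bf Step 3: the pieces are constant.}
Fix $K$ of order $m\le b$. Consider the category of epimorphisms $x\colon F\to K$ with $F$ of large rank, and the functor $D(F,x)=M^\circ(F,\ker x)$ on it. This functor inverts all morphisms, and automorphisms act trivially on its values.

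We claim that parallel morphisms $g_1,g_2\colon(F,x)\to(F',x')$ induce the same map. By Lemma~\ref{lem:lift}(a), we can write $F=F'' * E$ with $F''$ of large rank and with $x$ surjective on both factors. Let $h\colon F''\to F$ be the resulting morphism. The complements of $g_1h$ and $g_2h$ have equal rank and both map onto $K$. By Lemma~\ref{lem:lift}(a) they are isomorphic over $K$, so $g_1h$ and $g_2h$ differ by an automorphism of $(F',x')$. Thus $D(g_1)D(h)=D(g_2)D(h)$, which proves the claim.

Each object maps to each object of at least its rank, so $D$ is constant in large rank. Call its value $L_K$. Since $D(F,x)$ depends only on $\ker x$, the group $\Aut(K)$ acts on $L_K$. In large rank we obtain an isomorphism of functors
\[
M^m/M^{m+1}\cong\bigoplus_{|K|=m}\cE_K\otimes_{\Aut(K)}L_K.
\]

\medskip\noindent
{\bf Step 4: conclusion.}
The group $\Aut(K)$ acts freely on $\Epi(F,K)$. A free resolution of $L_K$ therefore gives a resolution of $\cE_K\otimes_{\Aut(K)}L_K$ by finite direct sums of copies of $\cE_K$. The theorem now follows from Step~1 and the associated spectral sequence.
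\end{proof}

\section{Primes not dividing the order}\label{s:coprime}

This section proves the following proposition. It includes stability for the stabilizers of epimorphisms, which we need both for the induction and in \S\ref{s:sylow}.

\begin{proposition}\label{prop:coprime}
If $p$ does not divide $|G|$, then for the variety $\var(G)$ the module $\cH_j(K;k)$ is tame for all $j$ and all finite $K\in\var(G)$.
\end{proposition}

\subsection{The induction}

The conclusion is clear for the trivial variety. Suppose that it holds for a proper subvariety $\W$ of $\var(G)$ that is generated by a finite group. Let $C$ be a group of least order in $\var(G)\setminus\W$, and let $\V$ be generated by $\W$ and $C$. We will prove the conclusion for $\V$. Since $|C|\le|G|$, we reach $\var(G)$ after finitely many such steps.

Every group in $\V$ of order less than $|C|$ lies in $\W$. It follows that $C_0=\W(C)$ is the unique minimal normal subgroup of $C$. Let $F$ be free in $\V$ and set $N=\W(F)$. Non-surjective homomorphisms $F\to C$ kill $N$, so
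\begin{equation}\label{eq:N}
N\hookrightarrow\prod_{y\in\Epi(F,C)}C_0,
\end{equation}
and $N$ maps onto each factor.

\paragraph{Places.}
In \S\ref{s:abelian} and \S\ref{s:nonabelian} we will attach to $F$ a finite set of {\bf places} $\xi$. These are a form of Gasch\"utz's crowns \cite{Ga}. The construction has the following features.
\begin{itemize}
\item Each place has a normal subgroup $R_\xi\supset N$ of index at most $|C|$, a finite group $L_\xi$, and a homomorphism $\Aut(F;R_\xi)\to L_\xi$. The group $\Aut(F;R_\xi)$ fixes $\xi$ and acts on $L_\xi$ by conjugation through this homomorphism.
\item Given $F\to F'$, a place $\xi'$ of $F'$ such that $F\to F'/R_{\xi'}$ is onto restricts to a place $\xi$ of $F$, with $R_\xi=R_{\xi'}\cap F$. We say that $\xi'$ {\bf lies over} $\xi$. There is then a homomorphism $L_\xi\to L_{\xi'}$, compatible with composition and with the maps from automorphism groups.
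\item If $\xi'$ lies over no place of $F$, then $\Aut(F;N)$ maps trivially to $L_{\xi'}$.
\end{itemize}
For $R\supset N$, define
\[
L(F,R)=\prod_{R_\xi\supset R}L_\xi.
\]
This is a functor on pairs: the $\xi'$-component of an induced map comes from $L_\xi$ if $\xi'$ lies over $\xi$, and is trivial if $\xi'$ lies over no place. The homomorphism $\Aut(F;N)\to L(F,N)$ is natural in $F$.

\begin{lemma}\label{lem:places}
Fix $j$ and a finite group $K\in\V$. If $F$ has large rank, then the following maps are isomorphisms on homology in degrees at most $j$:
\begin{enumerate}
\item[(a)] the map $L_\xi\to L_{\xi'}$, whenever $\xi'$ lies over a place $\xi$ of $F$;
\item[(b)] the map $\Aut(F;N\cap\ker x)\to L(F,N)$, for each $x\in\Epi(F,K)$.
\end{enumerate}
\end{lemma}

Before constructing the places and proving this lemma, we complete the induction.

\begin{proof}[Proof of Proposition~\ref{prop:coprime}]
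Set $M_j(F,R)=\HH_j(L(F,R))$. The group $\Aut(F;R)$ acts on $L(F,R)$ by inner automorphisms, so $M_j$ descends to $\W$. We check that it is local.

By the K\"unneth formula, $M_j(F,N)$ is a direct sum over sets $\Sigma$ of at most $j$ places. The summand for $\Sigma$ is the degree $j$ part of $\bigotimes_{\xi\in\Sigma}\widetilde{\HH}_*(L_\xi)$. Grouping these summands according to $Q=\bigcap_{\xi\in\Sigma}R_\xi$ gives (L1) with $b=|C|^j$. A morphism that induces an isomorphism $F/R\to F'/R'$ matches the factors of $L(F,R)$ with those of $L(F',R')$. So (L2) follows from Lemma~\ref{lem:places}(a).

Now let $x\in\Epi(F,K)$, and let $\bar x\colon F/N\to\bar K=K/\W(K)$ be the induced map. By Lemma~\ref{lem:lift}(b), there is an extension
\[
1\to\Aut(F;N\cap\ker x)\to\Aut(F;\ker x)\to\Aut(F/N;\ker\bar x)\to1.
\]
Each $T_c$ induces a map of the Hochschild--Serre spectral sequences. By Lemma~\ref{lem:places}(b), the term $\mathrm E^2_{ij}$ agrees in large rank with the module $\cH_i(\bar K;M_j)$ for $\W$, and $T_c$ acts on it as the operator attached to the image of $c$. This module is tame by Theorem~\ref{thm:criterion}.
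\end{proof}

\subsection{Abelian steps}\label{s:abelian}

Assume that $C_0$ is an elementary abelian $r$-group, so $r\ne p$. For a simple $\F_r[F]$-module $S$, let $H_S$ be the image of $F$ in $\Aut(S)$. A {\bf place} is the isomorphism class $\xi$ of such a module for which $S\rtimes H_S$ lies in $\V\setminus\W$ and has order at most $|C|$. Let $R_\xi$ be the kernel of $F\to H_S$, and set
\[
L_\xi=\GL_D(Z^1(F,S)),\qquad D=\End_F(S).
\]
Derivations $F\to S$ are the same as lifts of $F\to H_S$ to $S\rtimes H_S$. Hence $Z^1(F,S)\cong S^n$ when $F$ has rank $n$.

If $F'=F*E$ and $S'$ represents a place $\xi'$ of $F'$, then $Z^1(F',S')=Z^1(F,S')\oplus Z^1(E,S')$. When $\xi'$ lies over $\xi$, this defines the map $L_\xi\to L_{\xi'}$. Otherwise, each derivation $F\to S'$ gives a homomorphism from $F$ to a proper subgroup of $S'\rtimes H_{S'}$. That subgroup lies in $\W$, so the derivation is fixed by $\Aut(F;N)$.

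\begin{proof}[Proof of Lemma~\ref{lem:places}, abelian case]
Part (a) is homological stability for general linear groups. For (b), set $N_0=N\cap\ker x$ and $\cK=\Aut(F;N_0)$. By \eqref{eq:N}, the $F$-module $N_0$ is semisimple. For each simple $\F_r[F/N]$-module $S$, put
\[
E_S=Z^1(F,S)/Z^1(F/N_0,S)\subset\Hom_F(N_0,S).
\]
Let $N_1\subset N_0$ be the common kernel of all elements of all the $E_S$. Then $E_S=\Hom_F(N_0/N_1,S)$, and the restrictions to $N_0$ of the derivations $F\to N_0$ are exactly the $F$-endomorphisms of $N_0$ that kill $N_1$.

The elements of $\cK$ are the maps $g\mapsto d(g)g$, where $d\in Z^1(F,N_0)$ and $1+d|_{N_0}$ is invertible. It follows that
\[
\cK\longrightarrow\Aut_F(N_0/N_1)\cong\prod_S\GL_D(E_S)
\]
is surjective. Its kernel acts trivially on $F/N_0$, on $N_0/N_1$, and on $N_1$, so it is an $r$-group.

Suppose that $E_S\neq0$. Then some epimorphism $F\to S\rtimes H_S$ does not kill $N$, so $S\rtimes H_S\in\V\setminus\W$. Also $S$ is one of the factors in \eqref{eq:N}, so $|S\rtimes H_S|\le|C|$. Thus $S$ is a place.

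Conversely, let $S$ be a place. A derivation that kills $N$ gives a non-surjective lift to $S\rtimes H_S$, and so factors through $H_S$. Since $|N/N_0|\le|K|$, the dimension of $Z^1(F/N_0,S)$ is bounded independently of $F$. Hence $\dim E_S$ tends to infinity with the rank of $F$, uniformly in $S$.

Let $P_\xi\subset L_\xi$ be the pointwise stabilizer of $Z^1(F/N_0,S)$. It is a split extension of $\GL_D(E_S)$ by an $r$-group. The group $\cK$ maps into $\prod P_\xi$, and both groups have the $k$-homology of their common quotient $\prod\GL_D(E_S)$. Finally, $P_\xi\to L_\xi$ is a homology isomorphism in degrees at most $j$, by stability for general linear groups. The K\"unneth formula gives (b).
\end{proof}

\subsection{Nonabelian steps}\label{s:nonabelian}

Assume that $C_0$ is nonabelian, and set $H=C/C_0$. A {\bf place} is an orbit $\xi$ of $\Aut(C)$ on $\Epi(F,H)$, and $R_\xi$ is the common kernel of its elements. Let $L_\xi$ be the group of permutations of the set of epimorphisms $F\to C$ lying over $\xi$ that commute with $\Aut(C)$ and with the projection to $\Epi(F,H)$.

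Fix $z\in\xi$, and let $Y_z$ be the set of surjective lifts of $z$ to $C$. The kernel $\Gamma$ of $\Aut(C)\to\Aut(H)$ acts freely on $Y_z$, and
\[
L_\xi=\Aut_\Gamma(Y_z)\cong\Gamma\wr\mathfrak S_m,\qquad m=|Y_z|/|\Gamma|.
\]
In rank $n$ there are $|C_0|^n$ lifts of $z$, of which at most $|C'\cap C_0|^n$ land in a given proper subgroup $C'$. So $m\to\infty$, uniformly in $z$.

Suppose that $\xi'$ lies over $\xi$. We let $L_\xi$ act on an epimorphism $y'\colon F'\to C$ through $y'|_F$ if this restriction is surjective, and trivially otherwise. This defines $L_\xi\to L_{\xi'}$. The required compatibilities hold because $\Aut(F;N)$ fixes all non-surjective homomorphisms $F\to C$.

\begin{proof}[Proof of Lemma~\ref{lem:places}, nonabelian case]
For (a), write $F'=F*E$, and let $\Omega$ be the $\Gamma$-set of lifts of $z'|_E$ to $C$. Its cardinality is a power of $|C_0|$ and is thus prime to $p$. The map $L_\xi\to L_{\xi'}$ is $\Aut_\Gamma(Y_z)\to\Aut_\Gamma(Y_z\times\Omega)$ followed by a stabilization.

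By the Barratt--Priddy--Quillen--Segal theorem \cite{Seg}, the K-theory spectrum of finite free $\Gamma$-sets is $\Sigma^\infty B\Gamma_+$. The functor $-\times\Omega$ induces on this spectrum the transfer of the covering $E\Gamma\times_\Gamma\Omega\to B\Gamma$, followed by the covering projection (see \cite{KP}). That map is multiplication by $|\Omega|$ on homology, so it is an equivalence at $p$. It therefore induces an automorphism of $\HH_*(\Gamma\wr\mathfrak S_\infty)$. Stability for wreath products now gives (a).

For (b), note that $\ker y$ is the centralizer of the nonabelian chief factor $N/(N\cap\ker y)$ of $F$. So \eqref{eq:N} identifies $N$ with the full product of copies of $C_0$ indexed by $\Epi(F,C)/\Aut(C)$. Consequently $F$ is the group of all tuples $(\bar g,(c_y)_{y\in\Epi(F,C)})$, with $\bar g\in F/N$ and $c_y\in C$, such that
\begin{itemize}
\item $c_{\gamma y}=\gamma(c_y)$ for all $\gamma\in\Aut(C)$, and
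\item $c_y$ lifts the image of $\bar g$ in $H$ under the map induced by $y$.
\end{itemize}
The group $L(F,N)$ acts on such tuples, so $\Aut(F;N)\to L(F,N)$ is an isomorphism.

The normal subgroup $N\cap\ker x$ is the product of all but at most $|K|$ of the copies of $C_0$. The group $\Aut(F;N\cap\ker x)$ consists of the permutations that fix the epimorphisms belonging to the remaining copies. It is therefore a product of subgroups $\Gamma\wr\mathfrak S_{m'}\subset\Gamma\wr\mathfrak S_m$ with $m-m'\le|K|$, and (b) follows from stability for wreath products.
\end{proof}

\section{Normal Sylow subgroups}\label{s:sylow}

We now prove that $\V=\var(G)$ is stable over $k$ when $G$ has a normal Sylow $p$-subgroup. By Proposition~\ref{prop:coprime}, we may assume that $p$ divides $|G|$. Let $\W=\var(G/O_p(G))$. For $F$ free in $\V$, the subgroup $P=\W(F)$ embeds in a power of $O_p(G)$. It is the normal Sylow $p$-subgroup of $F$.

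\subsection{Reduction to a local functor}

For a group $R$, let $\lambda_1R=R$ and $\lambda_{i+1}R=(\lambda_iR)^p[\lambda_iR,R]$, and set $N_i(R)=\lambda_iR/\lambda_{i+1}R$. There is some $\ell$, independent of $F$, with $\lambda_{\ell+1}P=1$. Fix integers $j,a_2,\dots,a_\ell\ge0$. For a pair $(F,R)$ with $R\supset P$, define
\begin{gather*}
L(F,R)=\Aut(F;R)/\Aut(F;\lambda_2R),\qquad
B(F,R)=\bigotimes_{i=2}^{\ell}\HH_{a_i}\bigl(Z^1(F,N_i(R))\bigr),\\
M(F,R)=\HH_j\bigl(L(F,R);B(F,R)\bigr).
\end{gather*}
Here $Z^1(F,N_i(R))$ is regarded as an abelian group. These are functors on pairs, where a derivation is extended by zero on the complement. The extension exists because, by the Schur--Zassenhaus theorem, $N_i(R)\rtimes F/R$ is a section of $F$ and so lies in $\V$. The group $\Aut(F;R)$ acts on $M(F,R)$ through the inner action of $L(F,R)$, and hence trivially. In particular, $M$ descends to $\W$.

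\begin{proposition}\label{prop:local}
The functor $M$ is local.
\end{proposition}

We postpone the proof to \S\ref{s:endgame}.

\begin{proof}[Proof of the ``if'' direction of Theorem~\ref{thm:A}]
For $i\ge2$ we have $\lambda_iP\subset\Phi(F)$. Using Lemma~\ref{lem:lift}, we see that $\alpha\mapsto(g\mapsto\alpha(g)g^{-1})$ gives a natural isomorphism
\[
\Aut(F;\lambda_iP)/\Aut(F;\lambda_{i+1}P)\cong Z^1(F,N_i(P)).
\]
The group $\Aut(F;\lambda_2P)$ acts trivially on the right-hand side. Apply the Hochschild--Serre spectral sequence to these layers in turn, starting with $i=\ell$. Then apply it to the extension of $A_n(\W)$ by $L(F_n,P)$. We find that the module $\cH_*(1;k)$ for $\V$ is, in each homological degree, a finite iterated extension of subquotients of the modules $\cH_i(1;M)$ for $\W$, for various choices of $j$ and the $a_i$. These modules are tame by Proposition~\ref{prop:coprime}, Proposition~\ref{prop:local}, and Theorem~\ref{thm:criterion}.
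\end{proof}

\subsection{Linearization}\label{s:linear}

Fix a finite group $K\in\W$. The algebra $k[K]$ is semisimple. Let $\Lambda$ be the product of those simple factors whose simple module $S$ satisfies $S\rtimes K\in\V$, and let $I\subset\Lambda$ be the image of the augmentation ideal. Consider $x\in\Epi(F,K)$, and set $R=\ker x$ and $U=N_1(R)$. Each $N_i(R)$ is a $\Lambda$-module.

\paragraph{The group.}
Let $\partial\colon F\to\cA$ be the universal derivation to a $\Lambda$-module. Since $S\rtimes K\in\V$ for every $\Lambda$-module $S$, the module $\cA$ is free on the image of a basis of $F$. The derivation $g\mapsto x(g)-1$ gives a surjection $f\colon\cA\to I$. The usual exact sequence for the relation module (see \cite{Gr}) shows that $\ker f=U$. It follows that $(\partial,x)$ identifies $F/\lambda_2R$ with
\[
\{(a,g)\in\cA\rtimes K\mid f(a)=g-1\}.
\]
By Lemma~\ref{lem:lift}, the group $L(F,R)$ consists of all automorphisms of $F/\lambda_2R$ over $K$. Therefore
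\[
L(F,R)=L(\cA,f):=\{g\in\GL_\Lambda(\cA)\mid fg=f\}.
\]
Adding a generator to $F$ replaces $(\cA,f)$ by $(\cA\oplus\Lambda,f+\mu)$ for some $\mu\colon\Lambda\to I$.

\paragraph{The coefficients.}
A functor on an additive category is {\bf polynomial of degree at most $m$} if its effect on morphisms is given by polynomial maps of degree at most $m$. Equivalently, its value on any finite direct sum is spanned by its values on the sums of at most $m$ of the summands.

The group $N_i(R)$ is spanned by iterated commutators and $p^{\text{th}}$ powers, each involving at most $i$ elements of any given generating set of $R$. The class of such an expression depends only on the images of those elements in $U$. Moreover, $F/\lambda_2R\cong U\rtimes K$ and $F$ is free. So if $(F',x')$ is a second such epimorphism, every $\Lambda$-linear map $U\to U'$ is induced by a homomorphism $F\to F'$ over $K$.

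It follows that $N_i(R)$ is a functor of the module $U$. Every finite $\Lambda$-module is a retract of some such $U$. Hence this functor extends to a functor $\mathbf N_i$ on finite $\Lambda$-modules, which is polynomial of degree at most $i$. We conclude that
\[
B(F,R)=\bB(\cA,U),\qquad\text{where}\quad
\bB(X,Y)=\bigotimes_{i=2}^{\ell}\HH_{a_i}\bigl(\Hom_\Lambda(X,\mathbf N_i(Y))\bigr).
\]
The bifunctor $\bB$ is contravariant in $X$ and covariant in $Y$. It is polynomial of degree at most $m=\sum(i+1)a_i$, a bound that does not depend on $K$.

\begin{lemma}\label{lem:twisted}
Let $\Lambda$ be a finite semisimple $k$-algebra, let $I$ be a finite $\Lambda$-module, and let $\bB$ be a polynomial bifunctor as above. Fix $j$. If $\cA$ is a free module of large rank and $f\colon\cA\to I$ is surjective, then the following hold.
\begin{enumerate}
\item[(a)] For every $\mu\colon\Lambda\to I$, the map
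\[
\HH_j\bigl(L(\cA,f);\bB(\cA,\ker f)\bigr)\to\HH_j\bigl(L(\cA\oplus\Lambda,f+\mu);\bB(\cA\oplus\Lambda,\ker(f+\mu))\bigr)
\]
is an isomorphism.
\item[(b)] $\widetilde{\HH}_j(L(\cA,f))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ bound the degree of $\bB$. Define a $\VIC(\Lambda)$-module by
\[
\cD(\cA)=\bigoplus_{f\colon\cA\twoheadrightarrow I}\bB(\cA,\ker f),
\]
where $f$ is extended by zero on complements. The group $\GL(\cA)$ is transitive on the set of $f$. By Shapiro's lemma, the maps in (a) become commuting operators $T_\mu$ on $\bigoplus_n\HH_j(\GL_n(\Lambda);\cD(\Lambda^n))$.

\medskip\noindent
{\bf Step 1: $T_0$ is eventually bijective.}
Since $\ker f$ is a summand of $\cA$, the module $\cD$ is a submodule of $\cA\mapsto k[\Hom(\cA,I)]\otimes\bB(\cA,\cA)$. We claim that this larger module is generated in ranks at most $m+|I|$. The space $\bB(\Lambda^n,\Lambda^n)$ is spanned by elements that come from $m$ of the coordinates. On the remaining basis vectors, a given $f$ takes at most $|I|$ values. After we replace basis vectors by suitable differences, $f$ vanishes on all but $|I|$ of them. This proves the claim, and Theorem~\ref{thm:PS} gives Step~1.

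\medskip\noindent
{\bf Step 2: $T_\mu-T_0$ is nilpotent.}
Let $\Omega_f=f^{-1}(\mu(1))$, which is nonempty. The complex of tuples in $\Omega_f$ is acyclic, so $\cD$ has a resolution with terms
\[
\cD_a(\cA)=\bigoplus_f\ \bigoplus_{w_0,\dots,w_a\in\Omega_f}\bB(\cA,\ker f).
\]
Both $T_0$ and $T_\mu$ act on this resolution, leaving the $w_i$ unchanged.

Given $w_0$, let $\mathcal U$ be the abelian group of automorphisms $1+\phi$ of $\cA$, where $\phi\colon\cA\to\Lambda w_0$ vanishes on $\Lambda w_0$. It acts on $\bB(\cA,\ker f)$ through the first variable. Filter this space by the powers of the augmentation ideal of $k[\mathcal U]$. Since $\bB$ is polynomial, the $(m+1)^{\text{st}}$ power acts as zero. We obtain a filtration of $\cD_a$ that is preserved by $\GL(\cA)$, $T_0$, and $T_\mu$.

Define an automorphism of $\cA\oplus\Lambda$ by $\tau(v,t)=(v+tw_0,t)$. It is the identity on $\cA$, commutes with the stabilizer of $w_0$ in $\GL(\cA)$, and satisfies $(f+0)\tau=f+\mu$. Conjugation by $\tau$ therefore identifies $T_\mu$ with $T_0$, except that the map on coefficients is composed with $\bB(\tau^{-1},1)$. But $\tau$ lies in the group $\mathcal U$ attached to $\cA\oplus\Lambda$, so $\bB(\tau^{-1},1)$ is the identity on the graded pieces of the filtration.

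Thus $T_\mu=T_0$ on homology with coefficients in each graded piece. The filtration has length at most $m+1$, and only $\cD_0,\dots,\cD_j$ contribute to $\HH_j$. Hence $(T_\mu-T_0)^{(m+1)(j+1)}=0$. Steps 1 and 2 together prove (a).

\medskip\noindent
{\bf Step 3: proof of (b).}
Choose a surjection $f_0\colon\Lambda^d\to I$ and a section $s$ of it. By (a) with constant coefficients, the map $L(\cA,f)\to L(\cA\oplus\Lambda^d,f+f_0)$ is an isomorphism on $\HH_j$. The automorphism $(v,w)\mapsto(v,w+sf(v))$ centralizes $L(\cA,f)$ and conjugates the target onto $L(\cA\oplus\Lambda^d,0+f_0)$. The latter group contains $\GL(\cA)$, so the map factors through $\GL(\cA)$. This is a product of general linear groups over finite fields of characteristic $p$, and its reduced homology vanishes in degree $j$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}\label{s:endgame}

Only finitely many groups have order at most a given $b$. So (L2) holds for every $b$, by Lemma~\ref{lem:twisted}(a). It remains to prove (L1).

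\paragraph{Decomposing the group.}
Apply \S\ref{s:linear} to the quotient $H=F/P$, obtaining $\Lambda$, $\cA$, and $U$. The simple factors $\xi$ of $\Lambda$ give decompositions $U=\bigoplus U_\xi$ and $L(F,P)=\prod L_\xi$. Let $R_\xi$ be the kernel of the action of $F$ on the simple module of $\xi$. If $U_\xi=0$, then $L_\xi=1$. If $U_\xi\neq0$, then $[F:R_\xi]\le|G|$ by Lemma~\ref{lem:chief}.

For $R\supset P$, let $e_R\in k[H]$ be the central idempotent that averages over $R/P$. The objects that \S\ref{s:linear} attaches to $F/R$ are $e_R\Lambda$, $e_R\cA$, and $e_RU$. Hence $L(F,R)=\prod_{R_\xi\supset R}L_\xi$. In particular, $L_\xi$ is a direct factor of $L(F,R_\xi)$. By Lemma~\ref{lem:twisted}(b), if $F$ has large rank then every $L_\xi$ is acyclic in degrees at most $j$.

\paragraph{Decomposing the coefficients.}
The operators $\epsilon_R=\bB(1,e_R)$ on $B(F,P)$ commute with $L(F,P)$ and satisfy $\epsilon_R\epsilon_{R'}=\epsilon_{RR'}$. Their simultaneous eigenspaces give a decomposition $B(F,P)=\bigoplus_QB_Q$, where $\epsilon_R$ acts on $B_Q$ as $1$ if $R\subset Q$ and as $0$ otherwise. By polynomiality, $B(F,P)$ is spanned by elements that come from at most $m$ of the $U_\xi$. Such an element is fixed by $\epsilon_R$, where $R$ is the intersection of the corresponding $R_\xi$. So $B_Q=0$ unless $[F:Q]\le b:=|G|^m$.

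We claim that $B(F,P)\to B(F,R)$ is surjective with kernel $\ker\epsilon_R$. It suffices to prove the corresponding statement for $N_i(P)\to N_i(R)$ and $\mathbf N_i(e_R)$.

Write $F=P\rtimes H$. Since $F$ is free, the endomorphism $e_R\rtimes1$ of $U\rtimes H$ lifts to an endomorphism $\theta$ of $F$. Complements to $P$ are conjugate, so we can arrange that $\theta$ is the identity on $H$. After passing to a power, we can also arrange that $\theta$ is idempotent.

The retract $P_0=\theta(P)$ has Frattini quotient $e_RU$. By coprime action, $R\cap H$ centralizes $P_0$. Thus $\theta$ induces a map from the largest $p$-quotient of $R$ onto $P_0$. That quotient also has Frattini quotient $e_RU$, so it is generated by the image of $P_0$, and the map is an isomorphism. This identifies $N_i(P)\to N_i(R)$ with the projection onto the image of $\mathbf N_i(e_R)$, as claimed.

\paragraph{Conclusion.}
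Set $M_Q=\HH_j(L(F,P);B_Q)$. If $Q\not\supset R$, then $M_Q$ maps to zero in $M(F,R)$. If $Q\supset R$, then the kernel of $L(F,P)\to L(F,R)$ acts trivially on $B_Q$ and is acyclic in degrees at most $j$. So $M_Q\cong\HH_j(L(F,R);B_Q)$, and these groups are the summands of $M(F,R)$. This proves (L1).\qed

\section{Instability}\label{s:unstable}

In this section, $G$ does not have a normal Sylow $p$-subgroup and $\V=\var(G)$. We prove that $\V$ is not stable over $k$. The proof is given in \S\ref{s:chern}, assuming a proposition that we establish in \S\ref{s:covers}--\S\ref{s:lifting}.

\subsection{Unstable Chern classes}\label{s:chern}

\paragraph{A primitive quotient.}
Let $F=F_n$ with $n\ge|G|$, so that $G$ is a quotient of $F$. Set
\[
\Delta=F/O_p(F),\qquad\bar\Delta=\Delta/\Phi(\Delta).
\]
Then $p$ divides $|\Delta|$ and $O_p(\Delta)=1$. It follows that $\Phi(\Delta)$ is a $p'$-group, that $O_p(\bar\Delta)=1$, and that $p$ divides $|\bar\Delta|$. In a group with trivial Frattini subgroup, the centralizer of the socle is the Fitting subgroup, and abelian normal subgroups have complements. So $\bar\Delta$ has a minimal normal subgroup $S$ whose centralizer has index divisible by $p$.

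Let $C=\bar\Delta/C_{\bar\Delta}(S)$ if $S$ is nonabelian, and let $C=S\rtimes\bar\Delta/C_{\bar\Delta}(S)$ if $S$ is abelian. In both cases $C$ is a quotient of $\bar\Delta$ in which $S$ is the unique minimal normal subgroup. Also $p$ divides $|C|$, and $O_p(C)=\Phi(C)=1$.

By Lemma~\ref{lem:chief}, there are only finitely many possibilities for $C$. Fix one that occurs for infinitely many $n$, and call those $n$ {\bf good}. For every $n$, define
\[
X_n=\Epi(F_n,C)/\Aut(C).
\]
This is the set of normal subgroups of $F_n$ with quotient isomorphic to $C$.

\begin{proposition}\label{prop:torsion}
There is some $v$ such that for every large good $n$, the group $A_n$ contains an element $g$ of order $p$ with the following properties.
\begin{enumerate}
\item[(a)] It fixes every homomorphism from $F_n$ to a group of order less than $|C|$.
\item[(b)] Its number of orbits of length $p$ on $X_n$ is not divisible by $p^v$.
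\end{enumerate}
\end{proposition}

\begin{proof}[Proof of the ``only if'' direction of Theorem~\ref{thm:A}]
Consider pairs $(C',\Gamma)$ consisting of a subgroup $C'\subset C$ and a subgroup $\Gamma\subset\Aut(C)$ that preserves $C'$. Let $X_n(C',\Gamma)$ be the set of $\Gamma$-orbits of homomorphisms $F_n\to C$ whose image generates $C$ together with $C'$. Then $X_n=X_n(1,\Aut(C))$. As $A_n$-sets,
\[
X_{n+1}(C',\Gamma)=\coprod_{c\in C/\Gamma}X_n(\langle C',c\rangle,\Gamma_c).
\]
Restriction is thus described by an endomorphism $\Theta$, independent of $n$, of the free abelian group on the finite set of these pairs. Choose $t>v$ such that $\Theta^t\equiv\Theta^{2t}\pmod{p^v}$. Define a virtual complex representation of $A_n$ by
\[
\psi_n=\mathbb C[X_n]-\mathbb C[X_{n+t}]|_{A_n}.
\]
By the choice of $t$, the restriction of $\psi_n$ to $A_{n-t}$ is $p^v$ times a virtual representation. Its Chern classes modulo $p$ therefore vanish there:
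\begin{equation}\label{eq:dies}
c_m(\psi_n)|_{A_{n-t}}=0\qquad(0<m<p^v).
\end{equation}

Now let $n$ be large and good, and let $g$ be as in Proposition~\ref{prop:torsion}. By (a), the element $g$ fixes each point of $X_{n+t}$ whose restriction to $F_n$ is not surjective. The remaining points map to $X_n$ with fibers $C^t$. On the fiber over a fixed point, $g$ acts diagonally through an automorphism $\gamma$ of $C$ with $\gamma^p=1$. The number of fixed points of $\gamma$ on $C$ is congruent to $|C|$ modulo $p$, and so is divisible by $p$. Hence the number of points of $X_{n+t}$ moved by $g$ is divisible by $p^t$, and the number of orbits of length $p$ is divisible by $p^v$.

Up to trivial summands, the restriction of $\psi_n$ to $\langle g\rangle$ is thus $u$ times the regular representation, where by (b) the integer $u$ has $p$-adic valuation $e<v$. Its total Chern class modulo $p$ is $(1-\eta^{p-1})^u$, where $\eta$ generates $\HH^2(\langle g\rangle;k)$. So $c_m(\psi_n)\ne0$ for $m=(p-1)p^e<p^v$.

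By \eqref{eq:dies}, the map $\HH^{2m}(A_n;k)\to\HH^{2m}(A_{n-t};k)$ is not injective. Some value of $m$ occurs for infinitely many $n$, so stability fails in degree $2m$.
\end{proof}

\subsection{Covers}\label{s:covers}

To prove Proposition~\ref{prop:torsion}, we will lift an automorphism of order $p$ from $\Delta$ to $F$ without increasing its order. We do this by finding a model for $F$ on which the lift is visible. The tools in this subsection go back to work of Gasch\"utz and Gruenberg on presentations; see \cite{Gr} and \cite[\S22.11]{FJ}.

A profinite group is {\bf $p$-projective} if its homomorphisms to finite groups lift through all epimorphisms whose kernel is a $p$-group. Equivalently, it has $p$-cohomological dimension at most $1$ \cite[\S I.3.4]{Ser}. This property depends only on a Sylow $p$-subgroup. It holds for free profinite groups and finite $p'$-groups, and it is preserved by free profinite products, which we denote by $\amalg$.

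A {\bf $p$-cover} of a finite group $E$ is an epimorphism $\Pi\to E$ with pro-$p$ kernel, where $\Pi$ is finitely generated and $p$-projective. For a $k[E]$-module $V$, set $z_\Pi(V)=\dim_kZ^1(\Pi,V)$. Since $\HH^2(\Pi;V)=0$, this function is additive in exact sequences.

Suppose that $\Gamma$ is finitely generated and $p$-projective, and that $\Gamma\to E$ is an epimorphism with kernel $R$. Then $\Gamma/O^p(R)$ is a $p$-cover of $E$, which we call the {\bf completion} of $\Gamma$. It has the same derivations to $k[E]$-modules as $\Gamma$. Let $\Pi_n(E)$ be the completion of a free profinite group of rank $n$ that maps onto $E$. It satisfies $z(V)=n\dim V$.

\begin{lemma}\label{lem:covers}
\begin{enumerate}
\item[(a)] Two $p$-covers of $E$ whose functions $z$ agree on simple modules are isomorphic over $E$.
\item[(b)] Given integers $m_V\ge0$ for the simple modules $V$, there is a $p$-cover with $z(V)=\dim Z^1(E,V)+m_V\dim\End(V)$ for all simple $V$.
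\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be a $p$-cover with kernel $R$. For each simple $V$, choose a basis of $Z^1(\Pi,V)/Z^1(E,V)$ over $\End(V)$, and let $m_V$ be its size. These derivations have independent restrictions to $R$, so they define an epimorphism
\[
\Pi\longrightarrow E'=\Bigl(\bigoplus V^{m_V}\Bigr)\rtimes E.
\]
Its kernel $R_1$ is killed by every derivation to a simple $k[E]$-module.

If a maximal open subgroup $Y$ does not contain $R$, then the associated primitive quotient of $\Pi$ has a simple $k[E]$-module as its socle. So $Y$ is the zero set of a derivation to that module, and $Y\supset R_1$. Thus $R_1\subset\Phi(\Pi)$. In other words, $\Pi$ is the universal Frattini $p$-cover of $E'$, which is unique \cite[\S22.11]{FJ}. This proves (a).

For (b), define $E'$ by the formula above and let $\Pi$ be its universal Frattini $p$-cover. A derivation to a simple module $V$ gives a homomorphism $\Pi\to V\rtimes E$. The image is either the whole group or a complement to $V$, so its Frattini subgroup meets $V$ trivially. Hence the derivation factors through $E'$, and $z$ has the required values.
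\end{proof}

\subsection{An automorphism of $\bar\Delta$}

Let $n$ be large and good. Every epimorphism $F\to C$ factors through $\bar\Delta$, so we regard the elements of $X_n$ as subgroups of $\bar\Delta$. At least one of them does not contain the socle of $\bar\Delta$. The group $A_n$ acts on $\bar\Delta$ and is transitive on $X_n$, so
\begin{equation}\label{eq:socle}
\text{no element of $X_n$ contains the socle of $\bar\Delta$.}
\end{equation}
We will construct a normal subgroup $\bar N$ of $\bar\Delta$ and an automorphism $\bar g$ of order $p$ that is trivial on $\bar\Delta/\bar N$ and satisfies Proposition~\ref{prop:torsion}(b). Set $H=C/S$.

\paragraph{The abelian case.}
Here $S$ is a $p'$-group. Let $D=\End_F(S)$ and $q=|D|$. Set $E=Z^1(F,S)/Z^1(H,S)$ and $e=\dim_DE$, so $e\to\infty$ with $n$. The elements $R\in X_n$ for which the socle of $\bar\Delta/R$ is isomorphic to $S$ as an $F$-module form the projective space $\mathbb P(E)$. By \eqref{eq:socle}, restricting derivations to the $S$-isotypic part of the socle of $\bar\Delta$ is injective on $E$. That isotypic part therefore has multiplicity at least $e$.

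For a bounded integer $b$ to be specified, choose a normal subgroup $\bar N\cong S^b$. Let $\bar g$ act on $\bar N$ by an element of order $p$ in $\GL_b(D)$, and trivially on a complement. Then $\bar g$ fixes $X_n\setminus\mathbb P(E)$, since those subgroups contain $\bar N$. It acts on $E\cong D^b\oplus D^{e-b}$ through the first summand. There are two cases.
\begin{itemize}
\item If $p\nmid q-1$, let $b$ be the order of $q$ modulo $p$. Use multiplication by a primitive $p^{\text{th}}$ root of unity in the extension of $D$ of degree $b$. The number of points moved is $q^{e-b}(q^b-1)/(q-1)$.
\item If $p\mid q-1$, use a scalar of order $p$ and take $b\in\{1,2\}$. The number of points moved is $(q^{e-b}-1)(q^b-1)/(q-1)$. Since $\gcd(q^{e-1}-1,q^{e-2}-1)=q-1$, we can choose $b$ so that the first factor has $p$-adic valuation at most that of $q-1$.
\end{itemize}
In both cases, the number of points moved has $p$-adic valuation bounded independently of $n$.

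\paragraph{The nonabelian case.}
By the count in \S\ref{s:nonabelian}, there are epimorphisms $y_1,\dots,y_p\colon\bar\Delta\to C$ that have distinct kernels and induce the same map to $H$. By \eqref{eq:socle}, the kernel of $y_i$ is the centralizer of a minimal normal subgroup $S_i\cong S$. Set $\bar N=S_1\times\dots\times S_p$. Then
\[
\bar\Delta\cong(\bar\Delta/\bar N)\times_HC\times_H\dots\times_HC\qquad(p\text{ copies of }C).
\]
Let $\bar g$ permute the copies of $C$ cyclically. Every element of $X_n$ other than the $\ker y_i$ contains $\bar N$, so $\bar g$ has exactly one orbit of length $p$ on $X_n$. Its fixed subgroup is $\bar\Delta_0=(\bar\Delta/\bar N)\times_HC$, embedded diagonally. This group is also a quotient of $\bar\Delta$, so it is generated by $n$ elements.

\subsection{Proof of Proposition~\ref{prop:torsion}}\label{s:lifting}

Let $\widetilde N$ be a normal subgroup of $F$ that is minimal subject to mapping onto $\bar N$.

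We first show that every element of $\Aut(F;\widetilde N)$ satisfies (a). Suppose that a homomorphism $y$ on $F$ does not kill $\widetilde N$. By minimality, $\widetilde N\cap\ker y$ does not map onto $\bar N$. So $y(F)$ has a chief factor that is isomorphic as an $F$-group to one inside $\bar N$. In the nonabelian case, this makes $C$ a quotient of $y(F)$. In the abelian case, the centralizer of this factor has index $|H|$ and order at least $|S|$. Either way $|y(F)|\ge|C|$.

It therefore suffices to lift $\bar g$ to an element of order $p$ in $\Aut(F;\widetilde N)$.

\paragraph{Lifting to $\Delta$.}
Let $N\subset\Delta$ be the image of $\widetilde N$. By Lemma~\ref{lem:lift}(b), some element of $\Aut(F;\widetilde N)$ induces $\bar g$. By Hall's theorem, the $p^{\text{th}}$ power of this element acts on $\Delta$ with order prime to $p$. A suitable power of it therefore induces an automorphism $g_\Delta$ of $\Delta$ that has order $p$, lifts $\bar g$, and is trivial on $\Delta/N$.

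\paragraph{A model for $F$.}
The kernel of $F\to\Delta$ is a $p$-group. So $F$ is a quotient of $\Pi=\Pi_n(\Delta)$, and it is the largest quotient of $\Pi$ in $\V$. In particular, every automorphism of $\Pi$ induces one of $F$.

We will construct a finitely generated $p$-projective group $\Gamma$, an epimorphism $\Gamma\to\Delta$, and an automorphism $g_\Gamma$ of order $p$ that lifts $g_\Delta$, such that the following hold.
\begin{enumerate}
\item[(i)] We have $\dim Z^1(\Gamma,V)=n\dim V$ for every simple $k[\Delta]$-module $V$.
\item[(ii)] The automorphism $g_\Gamma$ is trivial modulo the normal closure of a collection of finite $p'$-subgroups that map into $N$.
\end{enumerate}
By (i) and Lemma~\ref{lem:covers}(a), the completion of $\Gamma$ is isomorphic to $\Pi$ over $\Delta$. So $g_\Gamma$ induces an automorphism $g$ of $F$ of order $p$ that lifts $g_\Delta$. The subgroups in (ii) map to $p'$-subgroups of $\widetilde N\,O_p(F)$, and these lie in $\widetilde N$. Hence $g\in\Aut(F;\widetilde N)$, as required.

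\paragraph{Construction of $\Gamma$, abelian case.}
Here $N$ is a $p'$-group. Define
\[
\Gamma_1=\Delta\times_{\Delta/N}\Pi_n(\Delta/N),\qquad
\Gamma=\Gamma_1\amalg N\amalg\dots\amalg N\quad(n-1\text{ copies of }N).
\]
The group $\Gamma_1$ is an extension of $\Pi_n(\Delta/N)$ by $N$, so it is $p$-projective. Let $g_\Gamma$ act as $(g_\Delta,1)$ on $\Gamma_1$ and as $g_\Delta$ on each copy of $N$. Then (ii) holds.

Let $V$ be simple. If $N$ acts trivially on $V$, then $Z^1(N,V)=0$ and $Z^1(\Gamma_1,V)\cong V^n$. Otherwise $V^N=0$, and inflation--restriction gives $\HH^1(\Gamma_1;V)=0$. In that case $Z^1(\Gamma_1,V)\cong V$ and $Z^1(N,V)\cong V$. Both cases give (i).

\paragraph{Construction of $\Gamma$, nonabelian case.}
Since $\Phi(\Delta)$ has order prime to $p$, each element of $\bar\Delta_0$ lifts to an element fixed by $g_\Delta$. Lifting $n$ generators, we obtain an $n$-generated subgroup $\Delta_0\subset\Delta$ that is fixed pointwise by $g_\Delta$ and maps onto $\bar\Delta_0$.

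Set $N_0=\Delta_0\cap N$. The group $\Delta_0\cap N\Phi(\Delta)$ maps onto the diagonal copy of $S$ in $\bar N$, and its quotient by $N_0$ is nilpotent. Since $S$ is perfect, $N_0$ also maps onto this diagonal copy. Choose an element $w\in N_0$ of order prime to $p$ whose image $\bar w\in S$ is nontrivial, and let $T=\langle w\rangle$.

We claim that there is a $p$-cover $\Pi'$ of $\Delta_0$ with
\begin{equation}\label{eq:deficit}
z_{\Pi'}(V)=n\dim V-p\dim(V/V^T).
\end{equation}
Both sides are additive in $V$, and for simple $V$ the right side is a multiple of $\dim\End(V)$. By Lemma~\ref{lem:covers}(b), it is enough to show that the right side is at least $\dim Z^1(\Delta_0,V)$ for simple $V$. If $T$ acts trivially, this holds because $\Delta_0$ is generated by $n$ elements.

If $T$ acts nontrivially, then $V^{N_0}=0$. So $\HH^1(\Delta_0;V)$ injects into $\HH^1(N_0;V)$, and hence into the first cohomology of a Sylow $p$-subgroup of $N_0$. That subgroup embeds in $S$. For large $n$ we get
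\[
\dim Z^1(\Delta_0,V)\le(|S|+1)\dim V\le(n-p)\dim V,
\]
which proves the claim.

Choose $s\in S$ that does not commute with $\bar w$, and choose $\nu\in N$ that maps to $(s,1,\dots,1)\in\bar N$. Set $T_i=g_\Delta^i(\nu T\nu^{-1})$, and define
\[
\Gamma=\Pi'\amalg T_0\amalg\dots\amalg T_{p-1}\longrightarrow\Delta.
\]
Let $g_\Gamma$ fix $\Pi'$ and carry each $T_i$ to $T_{i+1}$ by $g_\Delta$, with indices modulo $p$. This automorphism has order $p$ and satisfies (ii).

The image of $\Gamma$ in $\bar\Delta$ is invariant under $\bar g$. It contains $\bar\Delta_0$ and the nontrivial element $([s,\bar w],1,\dots,1)$, whose conjugates under $\bar\Delta_0$ generate $S_1$. So $\Gamma$ maps onto $\bar\Delta$, and hence onto $\Delta$.

Finally, $g_\Delta$ fixes $T$, so each $T_i$ is conjugate to $T$ in $\Delta$. For a $k[\Delta]$-module $V$ we therefore have $\dim Z^1(T_i,V)=\dim(V/V^T)$. Adding these $p$ terms to \eqref{eq:deficit} gives (i). This completes the proofs of Proposition~\ref{prop:torsion} and Theorem~\ref{thm:A}.\qed

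\section{Integral coefficients}\label{s:integral}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Stability over $\Z$ implies stability over every $\F_p$. By Theorem~\ref{thm:A}, all Sylow subgroups of $G$ are then normal, so $G$ is nilpotent.

Conversely, suppose that $G$ is nilpotent, and fix $j$. The action on $F_n/\Phi(F_n)$ gives a surjection $A_n\to\prod_r\GL_n(\F_r)$ that is compatible with stabilization, where $r$ runs over the primes dividing $|G|$. By Hall's theorem, no other prime divides the order of the kernel. Integral stability for general linear groups thus gives a single range of $n$ in which
\[
\HH_i(A_{n+1},A_n;\F_p)=0\qquad(i\le j+1)
\]
for all primes $p$ not dividing $|G|$. Theorem~\ref{thm:A} gives such a range for each of the finitely many remaining primes. The groups $\HH_i(A_{n+1},A_n;\Z)$ are finitely generated, so they vanish for $i\le j+1$ and $n\gg0$. This is stability in degree $j$.
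\end{proof}

\end{document}
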